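\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ev}{Ev}

\title{Towards Gallai's Path Decomposition Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai conjectured in the 1960s that every connected $n$-vertex graph can be decomposed into at most $\lceil n/2\rceil$ paths. We show that every $n$-vertex graph with minimum degree $\delta$ can be decomposed into $n/2+O(n/\delta)$ paths. For graphs which need not be connected, this error term has the best possible order. We also prove the conjecture for odd semi-cliques of every order, and improve, for connected graphs, the general bound of $2n/3$ due to Dean and Kouider and to Yan.
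\end{abstract}

\section{Introduction}

How many paths are needed to decompose the edges of a graph? We write $p(G)$ for the answer. Every vertex of odd degree has to be an endvertex of one of the paths, so an $n$-vertex graph may need $n/2$ of them. A complete graph needs $\ceil{n/2}$ when $n\ge2$, simply because of its number of edges. In 1968, Lov\'asz~\cite{lovasz} proved that $\floor{n/2}$ pieces always suffice if cycles are allowed as well as paths. He was motivated by the following conjecture of Gallai, which says that in a connected graph the cycles can be avoided at almost no cost.

\begin{conj}\label{conj:gallai}
Every connected $n$-vertex graph $G$ satisfies $p(G)\le\ceil{n/2}$.
\end{conj}

Before stating our results, we review what is known about this conjecture and its counterpart for cycles.

\textbf{Cycle decompositions.} Erd\H{o}s and Gallai conjectured that every $n$-vertex graph decomposes into $O(n)$ cycles and edges. Conlon, Fox and Sudakov~\cite{cfs} obtained the bound $O(n\log\log n)$, and Buci\'c and Montgomery~\cite{bm} improved it to $O(n\log^\star n)$ by closing the paths given by Lov\'asz's theorem into cycles. The conjecture has recently been proved by OpenAI~\cite{openai} and by Kim~\cite{kim}. With the orders of magnitude settled, what remains are the sharp statements: Haj\'os's conjecture that $n/2$ cycles suffice for an Eulerian graph, and Conjecture~\ref{conj:gallai}.

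\textbf{General bounds.} Lov\'asz's theorem gives $p(G)\le n$. Donald~\cite{donald} improved this to $3n/4$, and Dean and Kouider~\cite{dk} and, independently, Yan~\cite{yan} to $2n/3$. The last bound does not use connectivity, and is attained by disjoint triangles. Gir\~ao, Granet, K\"uhn and Osthus~\cite{ggko} used the regularity method to prove that $p(G)\le n/2+o(n)$ for connected graphs with linear minimum degree.

\textbf{Special classes.} Conjecture~\ref{conj:gallai} is known for planar graphs~\cite{bbb} and, more generally, for $K_5$-minor-free graphs~\cite{zlh}. Another line of work restricts the subgraph induced by the vertices of even degree. The conjecture holds if this subgraph is a forest (Pyber~\cite{pyber}), if its blocks are triangle-free and subcubic (Fan~\cite{fan}), or if it is subcubic (Botler and Sambinelli~\cite{bs}). Among the tightest instances are the \emph{odd semi-cliques}, which are obtained from $K_{2k+1}$ by deleting at most $k-1$ edges, and so have too many edges to decompose into $k$ paths. Bonamy and Perrett~\cite{bp} asked whether these are the only connected graphs with $p(G)>\floor{n/2}$. Conjecture~\ref{conj:gallai} has been open even for these graphs, the best bound valid for every order being $(4n+6)/7$, due to Chu, Fan and Zhou~\cite{cfz}.

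\medskip

We do not prove Conjecture~\ref{conj:gallai} in full. Our first result bounds the excess over $n/2$ in terms of the minimum degree alone.

\begin{theorem}\label{thm:mindeg}
Every $n$-vertex graph $G$ with minimum degree at least $\delta\ge1$ satisfies
\[
p(G)\le \frac n2+\frac{15n}{2\delta}.
\]
\end{theorem}

For even $\delta$, a disjoint union of copies of $K_{\delta+1}$ needs $\frac n2+\frac{n}{2(\delta+1)}$ paths, so the error term is optimal up to a constant factor. When the minimum degree is linear, Theorem~\ref{thm:mindeg} replaces the error $o(n)$ in~\cite{ggko} by a constant.

Our second result shows that the excess is at most the domination number, and it gives the exact conjecture in several cases. We write $N[X]$ for the set of vertices which lie in $X$ or have a neighbour in $X$.

\begin{theorem}\label{thm:dom}
Let $G$ be an $n$-vertex graph.
\begin{enumerate}[label=\textbf{\emph{\alph*)}}]
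\item If $X\subseteq V(G)$ and the vertices of even degree outside $N[X]$ induce a forest, then $p(G)\le\floor{n/2}+|X|$.
\item Let $Q$ be a path in $G$, possibly a single vertex, with at most one interior vertex of even degree. If the vertices of even degree outside $N[V(Q)]$ induce a forest, then $p(G)\le\floor{n/2}+1$. If, moreover, $n$ is odd or all degrees in $G$ are even, then $p(G)\le\ceil{n/2}$.
\end{enumerate}
\end{theorem}

Chu, Fan and Zhou~\cite{cfz} had obtained the bound $\floor{n/2}+1$ when the vertices of even degree form a clique of order at most $15$. An odd semi-clique has a vertex adjacent to all the others, so Theorem~\ref{thm:dom} has the following consequence.

\begin{corollary}
Every odd semi-clique on $n$ vertices satisfies $p(G)=\ceil{n/2}$.
\end{corollary}

Finally, we improve the general bound. The numerical gain is small, but it shows that connected graphs stay a linear distance below the bound attained by disjoint triangles.

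\begin{theorem}\label{thm:connected}
Every connected $n$-vertex graph $G$ other than a triangle satisfies $p(G)\le \frac{37}{56}n$.
\end{theorem}

All three theorems come from one new tool, Lemma~\ref{lem:absorb}. It says that a single path whose interior vertices are endvertices of other paths can \emph{absorb} any number of cycles which meet it, turning each into a path at no further cost. In its simplest case, it shows that any $k$ edge-disjoint cycles through a common vertex can be decomposed into $k+1$ paths, which is best possible by $K_{2k+1}$.

\section{Preliminaries}

We fix our notation and sketch the proofs, and then collect the earlier results and constructions that we need.

\subsection{Notation}

All graphs are finite and simple. A vertex is \emph{odd} or \emph{even} according to its degree, and $\Ev(G)$ is the subgraph of $G$ induced by the even vertices. For a path $Q$, we write $N[Q]$ for $N[V(Q)]$, and $G-Q$ for the graph obtained by deleting the edges of $Q$. For a vertex set $U$, the graph $G\setminus U$ is obtained by deleting the vertices in $U$. Paths in a decomposition have at least one edge, but paths denoted by $Q$ or $Q_i$ may consist of a single vertex.

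An \emph{end} of a family of paths is a pair $(P,v)$, where $v$ is an endvertex of the path $P$, and we say that this end is \emph{at} $v$. In any decomposition into paths and cycles there is an end at every odd vertex. To \emph{clear} a vertex $c$ is to delete all the edges joining $c$ to even vertices.

\subsection{Proof sketch}

Lov\'asz proved his theorem by clearing vertices one at a time. After $c$ is cleared, all its former neighbours are odd, so each carries an end in any decomposition of the smaller graph. A sequence of rotations then restores the deleted edges without increasing the number of pieces. The only defect is that some paths may close up into cycles through $c$.

To turn a cycle into a path we must remove one of its edges and put that edge somewhere else. The same rotations can do this, unless they run into a vertex which carries no end. Such vertices cannot be avoided, since a decomposition of an Eulerian graph into $n/2$ paths has ends on at most half of the vertices.

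Our idea is to keep one additional path $Q$, whose interior vertices all carry ends, and to centre the rotations at the tip of $Q$. A vertex which obstructs the rotations then lies \emph{outside} $Q$, so we can put the troublesome edge on $Q$ itself. This moves the tip to a place we do not control, perhaps away from the remaining cycles. To bring it back, we cut $Q$ at its last vertex lying on a cycle. The part cut off is disjoint from that cycle apart from this vertex, so it can be handed to the path made from the cycle.

It follows that, for the price of one path, we may clear every vertex of a path of odd vertices. Once few enough even vertices remain, a theorem of Pyber finishes the decomposition. For Theorem~\ref{thm:mindeg}, we first clear $O(n/\delta)$ single vertices, so that the relevant vertices have many odd neighbours. We then dominate the remaining even vertices by $O(n/\delta)$ paths of odd vertices. Using paths here, rather than single vertices, saves a factor of $\log\delta$ in the error term.

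\subsection{Organisation of the paper}

The rest of this section contains two quoted theorems and the construction of Lov\'asz. In Section~\ref{sec:absorb} we prove the absorption lemma and the reduction which follows from it. In Section~\ref{sec:proofs} we deduce our three theorems, and Section~\ref{sec:final} contains some concluding remarks.

\subsection{Graphs with few edges between even vertices}

We use the following two results. The second is needed only for Theorem~\ref{thm:connected}.

\begin{theorem}[Pyber~\cite{pyber}]\label{thm:pyber}
If $G$ has $n$ vertices and $\Ev(G)$ is a forest, then $p(G)\le\floor{n/2}$.
\end{theorem}

\begin{theorem}[Botler and Sambinelli~\cite{bs}]\label{thm:bs}
If $G$ is connected, has $n$ vertices, and $\Ev(G)$ has maximum degree at most $3$, then $p(G)\le\ceil{n/2}$.
\end{theorem}

\subsection{Lov\'asz's chains}\label{sec:chains}

The construction in this subsection is due to Lov\'asz~\cite{lovasz}. Let $\cP$ be a family of edge-disjoint paths and let $c$ be a vertex, called the \emph{centre}. Suppose that $(P,v)$ is an end with $v\ne c$ and $c\in V(P)$. Its \emph{successor} is the neighbour of $c$ on the subpath of $P$ from $v$ to $c$. If the successor is $w$, then the edge $cw$ determines both $P$ and the side of $c$ on which $v$ lies. Hence
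\begin{equation}\label{eq:inj}
\text{distinct ends have distinct successors.}
\end{equation}

Let $A$ be a set of vertices with $c\notin A$, and suppose that for each $v\in A$ we have chosen a path $P_v\in\cP$ ending at $v$. Let $cy_0$ be an edge which lies in no path of $\cP$. The \emph{chain from $y_0$} is the sequence $y_0,y_1,\ldots$ in which $y_{i+1}$ is the successor of $(P_{y_i},y_i)$, continued for as long as $y_i\in A$ and $c\in V(P_{y_i})$. The vertex $y_0$ is not the successor of any end. By \eqref{eq:inj}, the vertices of a chain are therefore distinct, and chains from different vertices are disjoint.

Let $y_k$ be the last vertex of the chain. If $y_k\notin A$, we say that the chain is \emph{blocked at $y_k$}. Otherwise $P_{y_k}$ avoids $c$, and we say that the chain \emph{finishes at $P_{y_k}$}.

To \emph{execute} the chain, for each $i<k$ we \emph{rotate} $P_{y_i}$, replacing its edge $cy_{i+1}$ by $cy_i$. This gives a path on the same vertex set which ends at $y_{i+1}$ instead of $y_i$, and whose other end is unchanged. A path may be rotated at both of its ends; these two rotations act on different sides of $c$ and do not interfere. If the chain finishes, we also add the edge $cy_k$ to $P_{y_k}$. The number of paths does not change, and the total effect is as follows.
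\begin{itemize}
\item If the chain finishes, the paths gain the edge $cy_0$, and one end moves from $y_0$ to $c$.
\item If the chain is blocked and $k\geq 1$, the paths gain the edge $cy_0$ and lose the edge $cy_k$, and one end moves from $y_0$ to $y_k$. If it is blocked with $k=0$, nothing changes.
\end{itemize}

\subsection{Clearing vertices}

\begin{lemma}[Lov\'asz~\cite{lovasz}]\label{lem:lovasz}
Let $G'$ be obtained from $G$ by clearing $c$. Given a decomposition of $G'$ into paths and cycles, there is a decomposition of $G$ into the same number of paths and cycles in which every new cycle passes through $c$.
\end{lemma}

\begin{proof}
Let $A=N_G(c)$. Every $v\in A$ is odd in $G'$, so we can choose a path $P_v$ ending at $v$. All successors lie in $A$, so no chain is blocked. For each deleted edge $cy$, take the chain from $y$, and execute all these disjoint chains simultaneously. If two of them finish at the two ends of one path, that path becomes a cycle through $c$. Every other path remains a path.
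\end{proof}

We also record the effect of clearing on parities. The same vertex may be cleared more than once.

\begin{lemma}\label{lem:parity}
Let $G'$ be obtained from $G$ by successively clearing vertices, and let $X$ be the set of vertices cleared. Then every edge of $\Ev(G')$ is an edge of $\Ev(G)\setminus N_G[X]$. Moreover, each vertex outside $X$ loses at most one edge.
\end{lemma}

\begin{proof}
An odd vertex can lose an edge only when it is itself cleared. A vertex outside $X$ loses an edge only when it is even and one of its neighbours is cleared, and from then on it is odd. This proves the second assertion. It also shows that a vertex outside $X$ which is even in $G'$ was even throughout, and has no neighbour in $X$ in $G$.

It remains to show that no edge $uv$ of $\Ev(G')$ meets $X$. Otherwise, consider the last time that $u$ or $v$ was cleared, and suppose it was $u$. As the edge $uv$ survived, $v$ was odd at that time. It was not cleared afterwards, so it is odd in $G'$, a contradiction.
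\end{proof}

\section{Absorbing cycles with a path}\label{sec:absorb}

In this section we prove our main tool, and then put it in the form in which it is applied.

\subsection{The absorption lemma}

\begin{lemma}\label{lem:absorb}
Suppose that a graph is decomposed into a path $Q$, possibly a single vertex, a family $\cP$ of paths, and a family $\cC$ of cycles, so that
\begin{enumerate}[label=\emph{\roman*)}]
\item every cycle in $\cC$ meets $Q$, and
\item all but at most one of the interior vertices of $Q$ are endvertices of paths in $\cP$.
\end{enumerate}
Then the graph can be decomposed into at most $|\cP|+|\cC|+1$ paths.
\end{lemma}

\begin{proof}
We use induction on $|\cC|$, the case $\cC=\emptyset$ being trivial. It suffices to find another decomposition satisfying i) and ii), with one cycle fewer and one more path in $\cP$.

Write $Q=q_0\ldots q_m$. Let $Z$ consist of the exceptional vertex in ii), if there is one, and be empty otherwise. Let $q$ be the last vertex of $Q$ which lies on a cycle in $\cC$. Let $C\in\cC$ contain $q$, and let $b$ and $b'$ be the neighbours of $q$ on $C$. Split $Q$ at $q$ into the paths $Q'=q_0\ldots q$ and $R=q\ldots q_m$. By the choice of $q$, every cycle in $\cC$ meets $Q'$, and $R$ meets $C$ only at $q$.

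We consider chains with centre $q$ in the family consisting of $\cP$ and, if it has an edge, $Q'$. Let
\[
A=V(Q')\setminus(\{q\}\cup Z).
\]
If $q_0\ne q$, choose $P_{q_0}=Q'$. For every other $v\in A$, use ii) to choose $P_v\in\cP$. The edges $qb$ and $qb'$ lie in no path of this family, so the chains from $b$ and $b'$ are defined and are disjoint. As $|Z|\le1$, one of them is not blocked at a vertex of $Z$. We may assume that it is the chain from $b$, and we write it as $b=y_0,\ldots,y_k$.

Let $P^*$ be the union of $C-qb$ and $R$. This is a path with endvertices $b$ and $q_m$. Execute the chain from $b$. If $q_0$ is on the chain, this rotates $Q'$; in any case, $Q'$ keeps its vertex set and still ends at $q$. If the chain finishes, the edge $qb$ has been placed, and we let $Q^*$ be the resulting version of $Q'$. If the chain is blocked, the only edge not yet placed is $qy_k$. Since $y_k\notin A\cup Z\cup\{q\}$, we have $y_k\notin V(Q')$, and we obtain a path $Q^*$ by adding $qy_k$ to the resulting version of $Q'$.

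Let $\cP^*$ consist of $P^*$ and the resulting versions of the paths in $\cP$. Then $Q^*$, $\cP^*$ and $\cC\setminus\{C\}$ decompose the graph. As $V(Q')\subseteq V(Q^*)$, condition i) holds. To check ii), let $v\notin Z$ be an interior vertex of $Q^*$, so that $v\in V(Q')$. We show that $\cP^*$ has an end at $v$.
\begin{itemize}
\item Suppose that $v=q$. Then $q\ne q_0$. If $q=q_m$, then $P^*$ ends at $q$. Otherwise $\cP$ had an end at $q$ by ii), and executing a chain does not move an end away from its centre.
\item Suppose that $v\ne q$ and $v$ is not on the chain. Then $v\ne q_0$, as otherwise $v$ would still be an endvertex of $Q^*$. The end $(P_v,v)$ of $\cP$ has not moved.
\item Suppose that $v=y_i$. If $i=0$, then $P^*$ ends at $v$. If $i\ge1$, then the rotated version of $P_{y_{i-1}}$ ends at $v$. This path is not $Q'$, as $v$ is an interior vertex of $Q^*$, so it belongs to $\cP^*$.
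\end{itemize}
Thus ii) holds, which completes the inductive step.
\end{proof}

\subsection{Clearing all the vertices of a path}

Combining Lemma~\ref{lem:absorb} with Lemma~\ref{lem:lovasz} gives the following reduction.

\begin{prop}\label{prop:reduce}
Let $Q_1,\ldots,Q_m$ be edge-disjoint paths in a graph $G$, and let $G_i=G-Q_i-\cdots-Q_m$. Suppose that, for each $i$, all but at most one of the interior vertices of $Q_i$ are odd in $G_i$. Let $W=V(Q_1)\cup\cdots\cup V(Q_m)$, and let $G'$ be obtained from $G_1$ by clearing each vertex of $W$ once, in any order. Then
\[
p(G)\le p(G')+m,
\]
and every edge of $\Ev(G')$ is an edge of $\Ev(G)\setminus N_G[W]$.
\end{prop}

\begin{proof}
Vertices outside $W$ have the same neighbours in $G$ and in $G_1$, so the last assertion follows from Lemma~\ref{lem:parity}.

Set $G_{m+1}=G$. We show by induction on $i$ that $G_i$ has a decomposition into at most $p(G')+i-1$ paths and cycles, in which every cycle meets one of $Q_i,\ldots,Q_m$. For $i=m+1$ this is the required bound. For $i=1$ it follows by applying Lemma~\ref{lem:lovasz} repeatedly to an optimal path decomposition of $G'$.

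Given such a decomposition of $G_i$, let $\cP$ be its family of paths and let $\cC$ be the family of its cycles which meet $Q_i$. Every odd vertex of $G_i$ is an endvertex of a path in $\cP$, so Lemma~\ref{lem:absorb} applies to $Q_i$, $\cP$ and $\cC$. It replaces them by at most $|\cP|+|\cC|+1$ paths. Together with the other cycles, these give the required decomposition of $G_{i+1}$.
\end{proof}

When $m=1$, the interior vertices of $Q_1$ have the same parities in $G$ and in $G_1$, so the hypothesis can be checked in $G$. In particular, taking $Q_1$ to be a single vertex, we obtain
\begin{equation}\label{eq:one}
p(G)\le p(G')+1\quad\text{whenever $G'$ is obtained from $G$ by clearing one vertex.}
\end{equation}

\section{Path decompositions}\label{sec:proofs}

We now prove our main results, starting with Theorem~\ref{thm:dom}, which is almost immediate.

\subsection{Dominating the even vertices}

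\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Apply Proposition~\ref{prop:reduce}, in \textbf{a)} to the vertices of $X$ regarded as paths, and in \textbf{b)} to the path $Q$. In both cases $\Ev(G')$ is a forest, so $p(G')\le\floor{n/2}$ by Theorem~\ref{thm:pyber}. This proves \textbf{a)} and the first bound in \textbf{b)}, which equals $\ceil{n/2}$ when $n$ is odd.

Now suppose that all degrees in $G$ are even, so that $Q$ has at most three vertices. Let $x$ be the middle vertex of $Q$ if it has three vertices, and any vertex of $Q$ otherwise. All neighbours of $x$ in $G-Q$ are even in $G-Q$. Hence, if we clear $x$ first, it is isolated in $G'$. Applying Theorem~\ref{thm:pyber} to $G'\setminus\{x\}$ gives $p(G)\le\floor{(n-1)/2}+1=\ceil{n/2}$.
\end{proof}

\subsection{Graphs of given minimum degree}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
If $\delta<2$, the result follows from Theorem~\ref{thm:dom}\,\textbf{a)} with $X=V(G)$, so assume that $\delta\ge2$.

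\smallskip\noindent\textbf{Creating odd vertices.} As long as some vertex has at least $\delta/3+1$ even neighbours, clear it. Each step reduces the number of even vertices by at least $\delta/3$, so there are at most $3n/\delta$ steps. Let $H$ be the final graph and let $X$ be the set of vertices cleared. By \eqref{eq:one},
\begin{equation}\label{eq:stage1}
p(G)\le p(H)+\frac{3n}{\delta}.
\end{equation}
From now on, degrees, neighbours and parities refer to $H$. Every vertex has fewer than $\delta/3+1$ even neighbours.

Let $T$ be the set of non-isolated vertices of $\Ev(H)$. By Lemma~\ref{lem:parity}, $T$ is disjoint from $N_G[X]$. Each vertex of $T$ therefore has degree at least $\delta$, and so has an odd neighbour. Furthermore, each neighbour of a vertex of $T$ lies outside $X$, so it has degree at least $\delta-1$. It follows that
\begin{equation}\label{eq:oddnbrs}
\text{every neighbour of a vertex of $T$ has more than $2\delta/3-2$ odd neighbours.}
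\end{equation}

\smallskip\noindent\textbf{Dominating $T$ by paths.} We build paths $Q_1,Q_2,\ldots$ of odd vertices, one vertex at a time. At any moment, say that a vertex of $T$ is \emph{dominated} if it has a neighbour on one of the paths built so far, including the current one. Say that an odd vertex is \emph{useful} if it has a neighbour in $T$ which is not dominated. No vertex on any of the paths is useful, and a vertex which is not useful never becomes useful again.

Let $k=2\delta/9$. While there is a useful vertex, start a new path at such a vertex and \emph{mark} it. As long as the current path has fewer than $k$ marked vertices, let $v$ be its last vertex and proceed as follows.
\begin{itemize}
\item If $v$ has a useful neighbour $v'$, append $v'$ and mark it.
\item Otherwise, if $v$ has an odd neighbour $w$ which is not on the current path and has a useful neighbour $v'$, append $w$ and $v'$, and mark $v'$.
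\item Otherwise, end the path and call it \emph{stuck}.
\end{itemize}
In the second case $w$ is not useful, so $v'$ is still useful after $w$ is appended. Thus every marked vertex is useful when it is added. In particular it lies on no earlier path, and it dominates a new vertex of $T$.

Let $Q_1,\ldots,Q_m$ be the resulting paths. Every vertex of $T$ has an odd neighbour, so at the end all of $T$ is dominated. Each edge of $Q_j$ contains a vertex marked for $Q_j$, which lies on no earlier path, so the paths are edge-disjoint. The endvertices of $Q_j$ are marked, so they too lie on no earlier path. Hence an interior vertex of $Q_i$ is not an endvertex of any of $Q_i,\ldots,Q_m$, and is therefore odd in $H-Q_i-\cdots-Q_m$.

We can thus apply Proposition~\ref{prop:reduce} to $H$. As $T$ is dominated, the resulting graph has no edge between even vertices, and Theorem~\ref{thm:pyber} gives
\begin{equation}\label{eq:stage2}
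p(H)\le\frac n2+m.
\end{equation}

\smallskip\noindent\textbf{Counting the paths.} A path which is not stuck dominates at least $k$ new vertices of $T$, so there are at most $|T|/k$ such paths.

Let $Q_i$ be stuck, with $j<k$ marked vertices and last vertex $v$, and let $S_i$ be the set of odd neighbours of $v$ outside $Q_i$. As $Q_i$ has at most $2j-1$ vertices, \eqref{eq:oddnbrs} gives
\[
|S_i|>\frac{2\delta}3-2-(2j-2)>\frac{2\delta}{3}-2k=k.
\]
When $Q_i$ is ended, no vertex of $S_i$ has a useful neighbour. The last vertex of any later path is useful at some later moment, so it has no neighbour in $S_i$. The sets $S_i$ are therefore disjoint. They consist of odd vertices, so there are at most $(n-|T|)/k$ stuck paths.

Altogether, $m\le n/k=9n/(2\delta)$. With \eqref{eq:stage1} and \eqref{eq:stage2}, this proves the theorem.
\end{proof}

\subsection{Clearing at no cost}

For Theorem~\ref{thm:connected} we need two situations in which the extra path in \eqref{eq:one} can be saved. The following lemma is an instance of the method of Fan~\cite{fan}, and we include a proof for completeness.

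\begin{lemma}\label{lem:free}
Let $G'$ be obtained from $G$ by clearing $c$. Then $p(G)\le p(G')$ if either
\begin{enumerate}[label=\textbf{\emph{\alph*)}}]
\item all but at most one of the even neighbours of $c$ are isolated in $\Ev(G)$, or
\item $c$ is a vertex of degree $3$ in $\Ev(G)$, and two of its neighbours there have degree at most $3$ in $\Ev(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of even neighbours of $c$. Take an optimal path decomposition of $G'$, and form the chains from the vertices of $S$ as in the proof of Lemma~\ref{lem:lovasz}. Call two vertices of $S$ \emph{mates} if their chains finish at the same path. Each vertex has at most one mate.

Choose a set $Y$ consisting of one vertex from each pair of mates. In case \textbf{a)} we can choose these vertices to be isolated in $\Ev(G)$, and in case \textbf{b)} to have degree at most $3$ in $\Ev(G)$. Execute the chains from $S\setminus Y$. This creates no cycle and gives $|S\setminus Y|\ge|Y|$ new ends at $c$. It remains to add the edges $cy$ with $y\in Y$. We do so one at a time, using a chain from $c$ with centre $y$.

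In case \textbf{a)}, every neighbour of $y$ other than $c$ is odd, both in $G$ and in the current graph, and so carries an end. There is also an end at $c$. Taking $A=N_G(y)$, the chain from $c$ finishes. Executing it adds $cy$ and uses up just one end at $c$, so we can continue with the next vertex of $Y$.

In case \textbf{b)}, we may assume that $Y=\{y\}$. As $c$ is odd in $G'$, there are now at least three ends at $c$. At most two neighbours of $y$ carry no end, and we let $A$ consist of the other vertices of $N_G(y)$. Fix the paths $P_v$ for $v\in A\setminus\{c\}$. The three choices of $P_c$ give three chains from $c$, which by \eqref{eq:inj} have only $c$ in common. At most two of them are blocked, so one finishes, and executing it adds $cy$.
\end{proof}

\subsection{Connected graphs}

Recall that the \emph{$2$-core} of a graph is its largest subgraph with minimum degree at least $2$. Let $g(G)$ be the number of vertices in the $2$-core of $\Ev(G)$.

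\begin{proof}[Proof of Theorem~\ref{thm:connected}]
We prove that every $n$-vertex graph $G$ in which no component is a triangle satisfies
\begin{equation}\label{eq:potential}
2p(G)\le\frac{29}{28}n+\frac27\,g(G).
\end{equation}
As $g(G)\le n$, this implies the theorem. Let $G$ be a counterexample with as few edges as possible. Both sides of \eqref{eq:potential} are additive over components, so we may take $G$ to be connected. Write $F=\Ev(G)$ and $g=g(G)$.

In each reduction below we form a graph $G'$ with fewer edges than $G$. By Lemma~\ref{lem:parity} or Proposition~\ref{prop:reduce}, each edge of $\Ev(G')$ is an edge of $F$ whose endvertices have the same neighbours in $G'$ as in $G$. So $g(G')\le g$, and a triangle component of $G'$ would be a component of $G$. Hence $G'$ satisfies \eqref{eq:potential}. We obtain the following four properties.
\begin{enumerate}[label=\textbf{P\arabic*}]
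\item\label{P1} Any vertex with an even neighbour has at least two even neighbours which are not isolated in $F$.
\item\label{P2} No vertex of degree $3$ in $F$ has two neighbours in $F$ of degree at most $3$ in $F$.
\item\label{P3} No vertex $x$ of degree $4$ in $F$ has a neighbour $u$ in $F$ such that two other neighbours of $x$ in $F$ have degree at most $3$ in $F\setminus\{u\}$.
\item\label{P4} There is no path $Q$ with at most one even interior vertex such that the $2$-core of $F\setminus N[Q]$ has at most $g-7$ vertices.
\end{enumerate}
Indeed, \ref{P1} and \ref{P2} follow from Lemma~\ref{lem:free}, and \ref{P4} follows from Proposition~\ref{prop:reduce}. By \ref{P1}, each component of $F$ is either a single vertex or has minimum degree at least $2$. We call components of the second kind \emph{non-trivial}; their union is the $2$-core of $F$.

To prove \ref{P3}, suppose that $x$ and $u$ exist. Attach a new pendant edge at $u$, which makes $u$ odd and cannot decrease $p$. Now clear $x$ to obtain $G'$. By Lemma~\ref{lem:free}\,\textbf{b)}, $p(G)\le p(G')$. The graph $G'$ has $n+1$ vertices, has two edges fewer than $G$, and satisfies $g(G')\le g-5$. As $\frac{29}{28}<\frac{10}{7}$, it follows that $G$ satisfies \eqref{eq:potential}, a contradiction.

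By Theorem~\ref{thm:pyber}, $F$ has a non-trivial component, so $g\ge3$. Suppose that $F$ has maximum degree at most $3$. By Theorem~\ref{thm:bs}, $2p(G)\le n$ if $n$ is even and $2p(G)\le n+1$ if $n$ is odd. In the second case $n\ge5$, since $G$ is not a triangle, and $\frac5{28}+\frac67>1$. Either way \eqref{eq:potential} holds.

Thus some component $K$ of $F$ contains a vertex $x$ of degree at least $4$ in $F$. If $|K|=5$, this contradicts \ref{P3}. Suppose that $|K|\ge7$. Start with the set $\{x\}$ and, while it dominates fewer than seven vertices of $K$, add a dominated vertex of $K$ which has an undominated neighbour in $K$. We obtain a connected set of at most three vertices dominating at least seven vertices of $K$. This set spans a path, contradicting \ref{P4}. Hence $|K|=6$.

We claim that $K\setminus N[v]$ is a forest for every $v\in V(K)$. If not, then $v$ has exactly two neighbours $s$ and $s'$ in $K$, and the remaining three vertices form a triangle $R$. If some vertex of $R$ is adjacent to both $s$ and $s'$, this contradicts \ref{P3} with $u=s$. Otherwise all vertices of $R$ have degree at most $3$ in $F$. As $K$ is connected, one of them has degree exactly $3$, contradicting \ref{P2}. This proves the claim.

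Suppose that $K$ is the only non-trivial component of $F$, so that $g=6$. By the claim, Theorem~\ref{thm:dom}\,\textbf{b)} applies with $Q$ a single vertex of $K$. If $n=6$, then all degrees are even and $2p(G)\le n$. If $n=7$, then $2p(G)\le n+1$. If $n\ge8$, then $2p(G)\le n+2\le\frac{29}{28}n+\frac{12}7$. In each case \eqref{eq:potential} holds.

Finally, suppose that $F$ has another non-trivial component. Let $Q$ be a shortest path in $G$ from $K$ to the union of the other non-trivial components. An even interior vertex $z$ of $Q$ is isolated in $F$. By \ref{P1}, both neighbours of $z$ on $Q$ are adjacent to non-trivial components. By the minimality of $Q$, they must be the second and the penultimate vertex of $Q$. So $Q$ has at most one even interior vertex. By the claim, the $2$-core of $F\setminus N[Q]$ contains none of the six vertices of $K$, and it also misses the other endvertex of $Q$. This contradicts \ref{P4} and completes the proof.
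\end{proof}

\section{Concluding remarks}\label{sec:final}

\textbf{Our results.} We have determined the order of the largest possible value of $p(G)-n/2$ over graphs of given minimum degree. We have also shown that Conjecture~\ref{conj:gallai} holds up to an additive constant for graphs with bounded domination number, and hence for graphs with bounded independence number. The conjecture itself remains open.

\textbf{The error term for connected graphs.} For a fixed $\delta$, replacing the error in Theorem~\ref{thm:mindeg} by $o(n)$ for connected graphs would already prove Conjecture~\ref{conj:gallai} for all graphs with minimum degree at least $\delta$. Indeed, let $G$ be an $n$-vertex counterexample with this minimum degree. Take $t\ge\delta$ copies of $G$ and join a new vertex to one vertex in each. A path in the new graph meets each copy in a path, it meets at most two copies, and at most $t/2$ paths of a decomposition meet two. The new graph has $tn+1$ vertices and needs at least $t\,p(G)-t/2\ge t(n+1)/2$ paths, which exceeds half its order by a linear amount. In the same way, replacing $\frac{37}{56}$ by $\frac12+o(1)$ in Theorem~\ref{thm:connected} is equivalent to the full conjecture.

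\textbf{Our tools.} The only loss in Theorems~\ref{thm:mindeg} and~\ref{thm:dom} is the one path set aside for each application of Lemma~\ref{lem:absorb}. To remove it, one would like to find the absorbing path among the $n/2$ paths already present. The first case we cannot handle is that of a graph of even order with a vertex adjacent to all the others, where we obtain $n/2+1$ paths. The allowance of one exceptional vertex in Lemma~\ref{lem:absorb} cannot be raised to three. The graph $K_5$ with one edge deleted is the union of a Hamilton cycle and a Hamilton path with three interior vertices, but it cannot be decomposed into two paths. It would be interesting to know whether two exceptional vertices can be allowed.

\begin{thebibliography}{99}

\bibitem{bbb}
A.~Blanch\'e, M.~Bonamy, and N.~Bonichon.
Gallai's path decomposition in planar graphs.
Preprint, arXiv:2110.08870, 2021.

\bibitem{bp}
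M.~Bonamy and T.~J. Perrett.
Gallai's path decomposition conjecture for graphs of small maximum degree.
\emph{Discrete Math.}, 342:1293--1299, 2019.

\bibitem{bs}
F.~Botler and M.~Sambinelli.
Towards Gallai's path decomposition conjecture.
\emph{J. Graph Theory}, 97:161--184, 2021.

\bibitem{bm}
M.~Buci\'c and R.~Montgomery.
Towards the Erd\H{o}s--Gallai cycle decomposition conjecture.
\emph{Adv. Math.}, 437:109434, 2024.

\bibitem{cfz}
Y.~Chu, G.~Fan, and C.~Zhou.
Gallai's conjecture and the path number of odd semi-cliques.
\emph{Discrete Math.}, 349, 2026.

\bibitem{cfs}
D.~Conlon, J.~Fox, and B.~Sudakov.
Cycle packing.
\emph{Random Struct. Algorithms}, 45:608--626, 2014.

\bibitem{dk}
N.~Dean and M.~Kouider.
Gallai's conjecture for disconnected graphs.
\emph{Discrete Math.}, 213:43--54, 2000.

\bibitem{donald}
A.~Donald.
An upper bound for the path number of a graph.
\emph{J. Graph Theory}, 4:189--201, 1980.

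\bibitem{fan}
G.~Fan.
Path decompositions and Gallai's conjecture.
\emph{J. Comb. Theory Ser. B}, 93:117--125, 2005.

\bibitem{ggko}
A.~Gir\~ao, B.~Granet, D.~K\"uhn, and D.~Osthus.
Path and cycle decompositions of dense graphs.
\emph{J. London Math. Soc.}, 104:1085--1134, 2021.

\bibitem{kim}
J.~Kim.
A proof of the Erd\H{o}s--Gallai cycle decomposition conjecture.
Preprint, arXiv:2610.07840, 2026.

\bibitem{lovasz}
L.~Lov\'asz.
On covering of graphs.
In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 231--236. Academic Press, 1968.

\bibitem{openai}
OpenAI.
A linear cycle-and-edge decomposition of every graph.
Preprint, September 2026.

\bibitem{pyber}
L.~Pyber.
Covering the edges of a connected graph by paths.
\emph{J. Comb. Theory Ser. B}, 66:152--159, 1996.

\bibitem{yan}
L.~Yan.
\emph{On path decompositions of graphs}.
PhD thesis, Arizona State University, 1998.

\bibitem{zlh}
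J.~Zhang, Q.~Liu, and Y.~Hong.
Gallai's path decomposition conjecture for $K_5$-minor-free graphs.
Preprint, arXiv:2611.21673, 2026.

\end{thebibliography}

\end{document}
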